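# Affine buildings for dihedral groups: a short proof by shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenstein and Kapovich constructed thick two-dimensional Euclidean buildings for all finite dihedral groups. We give a short proof of their theorem. We glue parallelograms to compact CAT(0) complexes along paths that are shortest for a polygonal norm, and obtain flats from the Flat Quadrilateral Theorem.

## 1. Introduction

Let $A=\mathbb R^2$ and let $W\subset O(2)$ be the dihedral group of order $2m$, $m\ge 2$. Let $G=\Lambda\rtimes W$, where $\Lambda$ is a $W$-invariant group of translations. A *wall* is the fixed line of a reflection in $G$. A point is *special* if its stabilizer is isomorphic to $W$. The Coxeter complex $(A,G)$ is *special* if every point that lies on two distinct walls is special.

**Theorem** (Berenstein–Kapovich [BK, Theorem 1.1]). *If $(A,G)$ is special and $G$ is countable and nondiscrete, then there is a thick Euclidean building of rank 2 modeled on $(A,G)$.*

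Explicitly, we construct a CAT(0) space $X$ covered by isometric embeddings $A\to X$. These maps and their images are called *apartments*, and the family is closed under precomposition with $G$. A *sector* is the image under an apartment of a translate of a Weyl chamber. We prove the following.

- **(B1)** For apartments $f,f'$, the set $f^{-1}(f'(A))$ is closed and convex, and $f'^{-1}f$ is the restriction of an element of $G$.
- **(B2)** Any two germs of sectors, taken at their tips, lie in a common apartment.
- **(B3)** Two sectors with the same tip and opposite germs lie in a common apartment.
- **(B4)** Every wall of $X$ bounds three half-apartments, any two of which meet only in that wall.

Conditions (B1)–(B3) are Parreau's axioms [P], which are the ones verified in [BK], and (B4) is thickness. We also check the definition by angle rigidity given in [BK, §4].

**Previous work.** Tits [T] obtained thick spherical buildings for all dihedral groups by a free construction. Ronan [R] constructed non-algebraic discrete affine buildings for $m=3,4,6$. Hitzelberger, Kramer and Weiss [HKW] gave nondiscrete examples for $m=8$. Struyve and Van Maldeghem [SV] constructed nondiscrete buildings from generalized polygons with valuation for $m=3,4$.

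For general $m$, the only proof I know is that of [BK]. It rests on a combinatorial convexity theorem for planar subcomplexes called corridors. This needs weak isometries, an axiom excluding "bridges", planar neighborhoods of geodesics, and maximal elements for two partial orders. The theory must then be extended to unbounded corridors and shown to persist under gluing [BK, §§4–9].

**What is new.** Only the proof is new, and it uses none of this machinery. It measures paths in the norm whose unit ball is a regular $2m$-gon. This has three consequences.

1. Shortest paths are automatically staircases, and they stay shortest after our gluings.
2. A greedy rule finds a staircase whose concave corners can all be filled with new parallelograms.
3. Filling on both sides gives a geodesic quadrilateral with angle sum at least $2\pi$, which must be flat.

All intermediate spaces are compact. The only external results used are three textbook facts about CAT(0) spaces, stated in §3.

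**Borrowed ideas.** The scheme of an increasing union of CAT(0) complexes is from [BK], following [T]. So are the tiles, the dichotomy between the angles $\pi-\pi/m$ and $\ge\pi+\pi/m$, and the girth count in Lemma 4. Polyhedral Finsler metrics and their diamonds appear in work of Kapovich and Leeb [KL]. Step 3 of §6 adapts the finite covering arguments of building theory (compare [P], [BS]).

**Reduction.** As in [BK], we assume from now on that $\Lambda$ is dense. For $m\ge3$ this follows from nondiscreteness, since $W$ acts irreducibly. For $m=2$ the theorem is elementary for every $\Lambda$. Take a coordinate axis, attach at each point where a wall crosses it a copy of a half-axis starting there, and repeat indefinitely on the new rays. The product of the two resulting trees, with products of lines as apartments, satisfies (B1)–(B4).

## 2. The plane

Let $e_1,e_2$ be unit vectors spanning a Weyl chamber $\Delta$. They make the angle $\pi/m$. The directions in $We_i$ are *singular of type $i$*, and all others are *regular*. The two types alternate around the circle.

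At a special point, every singular line is a wall, and the stabilizer is transitive on the directions of each type. The special points form a countable dense set.

Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of the $2m$ singular unit vectors. Then $\|u+u'\|=\|u\|+\|u'\|$ if and only if $u$ and $u'$ lie in a common Weyl chamber. Put
$$\Diamond(p,q)=\{z:\ \|z-p\|+\|q-z\|=\|q-p\|\}.$$
If $q-p=w(ae_1+be_2)$ with $w\in W$ and $a,b\ge0$, then
$$\Diamond(p,q)=p+w([0,a]e_1+[0,b]e_2).$$
If $a,b>0$, we call this parallelogram a *tile* with *ends* $p,q$. The two sides leaving an end have different types.

A *polygon* is a compact convex polygon with nonempty interior and singular sides. A set is *$\Diamond$-convex* if it contains $\Diamond(p,q)$ whenever it contains $p$ and $q$. A half-plane with singular boundary is $\Diamond$-convex, because no singular line through $0$ separates $we_1$ from $we_2$. Hence polygons, singular segments and points are $\Diamond$-convex.

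## 3. Complexes and charts

A *complex* is a finite connected regular cell complex $X$ that is the union of its closed 2-cells, called *faces*. Each face is identified with a polygon in $A$, subject to two conditions:

- all corners are 0-cells, and all 0-cells are special points;
- the two identifications of a cell common to two faces differ by an element of $G$.

Thus every point of $X$ determines a $G$-orbit in $A$, and special points and types of directions make sense in $X$.

A *path* is a finite concatenation of segments, each lying in a face. Measuring paths in the Euclidean norm gives a length metric $d$. Measuring them in $\|\cdot\|$ gives a length metric $\ell$, bi-Lipschitz to $d$. **The word "shortest" for paths in $X$ always refers to $\ell$. The words "geodesic" and "isometric" refer to $d$.**

The link $\Sigma_zX$ of a point $z$ is a graph whose vertices are the singular directions at $z$. It is bipartite by type. Each edge represents an angle $\pi/m$ and is given length $1$. *Link distance* is path distance in this graph; it may exceed $m$ or be infinite.

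We use the following facts from [BH].

- **(F1)** A simply connected complex whose links have girth at least $2m$ is CAT(0) [II.5.4, II.5.6].
- **(F2)** In such a complex, directions at link distance $k$ make the angle $\min(\pi,k\pi/m)$. A path with angle $\pi$ at every break point is a geodesic [I.7.16, II.1.4].
- **(F3)** (Flat Quadrilateral Theorem.) If the angles of a geodesic quadrilateral in a CAT(0) space sum to at least $2\pi$, then the sum is $2\pi$ and its convex hull is isometric to a convex Euclidean quadrilateral [II.2.11].

**Definition.** A complex is *admissible* if

1. it is simply connected and all links have girth at least $2m$;
2. $\ell(p,q)=\|q-p\|$ whenever $p,q$ lie in a common face.

A tile with special ends is an example. In §§3–5, $X$ is admissible.

A *chart* is an injective map $f:C\to X$ from a polygon $C$, such that $C$ is a finite union of polygons, each mapped into a face by an element of $G$.

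**Lemma 1.**

(a) *Charts are isometric embeddings. In particular, faces are convex.*

(b) *For charts $f:C\to X$ and $f':C'\to X$, the set $K=f^{-1}(f'(C'))$ is closed and $\Diamond$-convex, and $f'^{-1}f$ is the restriction of an element of $G$.*

(c) *Let $f:C\to X$ be an isometric embedding of a polygon. Suppose that $f$ maps a nonempty open set into a face $P$ by an isometry $g$ of $A$. Then $f=g$ on $C\cap g^{-1}(P)$. If $g\in G$, then $f$ is a chart.*

*Proof.* (a) At an interior point of $C$, the circle of directions maps onto a cycle of length $2m$. By the girth condition, this map preserves distances. So segments in the interior of $C$ map to geodesics by (F2), and continuity finishes the proof.

(b) The set $K$ is convex by (a), and it is a finite union of polygons, singular segments and points. If nonempty, it is therefore itself a polygon, a singular segment or a point.

The map $f'^{-1}f$ is isometric on $K$, hence affine, and it preserves $G$-orbits. So $K$ is covered by the countably many sets $\{f'^{-1}f=g\}$, $g\in G$. Each is the intersection of $K$ with an affine subspace, so one of them is all of $K$.

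(c) The set $C_P=f^{-1}(P)$ is closed and convex, and $f=g$ on it by (a). It meets the convex set $\operatorname{int}C\cap g^{-1}(\operatorname{int}P)$ in a nonempty relatively closed subset. This subset is also open, because $\operatorname{int}P$ is open in $X$. Hence $C_P=C\cap g^{-1}(P)$.

The same applies to every face $Q$ for which $C_Q=f^{-1}(Q)$ has nonempty interior, with some isometry $g_Q$. These sets $C_Q$ are convex and polygonal, they cover $C$, and their interiors are disjoint.

Suppose $C_Q$ and $C_{Q'}$ share a segment. A subsegment maps into a common 1-cell, along which $Q$ is glued to $Q'$ by some $h\in G$. This 1-cell lies in a wall, so $g_{Q'}(hg_Q)^{-1}$ is the identity or the reflection in a wall. Thus $g_Q\in G$ implies $g_{Q'}\in G$. Any two of the sets $C_Q$ are joined by a chain of such neighbors. So if $g\in G$, all $g_Q$ lie in $G$, and $f$ is a chart. ∎

## 4. Staircases

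Any two points of $X$ are joined by a shortest path. Indeed, by condition 2 it suffices to consider paths that use each face for at most one segment, and these form a compact family. Shortest paths are injective.

A *step* is a nontrivial oriented singular segment whose interior lies in a single open cell. A *staircase* is a shortest path made of steps. Any two points are joined by a staircase: in a shortest path, replace each regular segment $[p,q]$ by two sides of $\Diamond(p,q)$, which lies in the same face.

A *run* is a maximal sequence of consecutive steps of one type. Consecutive runs meet at a *turn*, and a *12-turn* leads from type 1 to type 2. At a break point $z$ of a staircase, let $k(z)$ be the link distance between the backward and forward directions. A turn is *wide* if $k(z)\ge m+1$.

**Lemma 2.** *Inside a run, $k(z)\ge m$, so runs are geodesics. A turn either has $k(z)=m-1$ or is wide. Wide turns occur only at 0-cells.*

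*Proof.* Suppose $k=k(z)\le m-1$. An arc of length $k$ in the link gives a map into $X$ of a small planar sector of angle $k\pi/m$. This map preserves $\|\cdot\|$-lengths. Let $u,u'$ be the singular unit vectors bounding the sector.

*Cut the corner* at $z$ along the chord from $\varepsilon u$ to $\varepsilon u'$. This replaces length $2\varepsilon$ by $\varepsilon\|u'-u\|$, which equals $2\varepsilon$ if $k=m-1$ and is smaller if $k\le m-2$. Hence $k(z)\ge m-1$ at every break point.

The link is bipartite, and reversing a direction rotates it through $m$ chambers. So a finite $k(z)$ has the parity of $m$ inside a run and the parity of $m+1$ at a turn. With (F2), this gives the first two claims.

If $z$ is not a 0-cell, its link is a union of arcs of length $m$ with the same two endpoints. It has diameter $m$, which gives the last claim. ∎

Call a staircase *special* if the endpoints of all its steps are special.

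**Lemma 3.** *Any two special points $x,y$ are joined by a special staircase all of whose 12-turns are wide.*

*Proof.* Call a point *free* if some staircase from it to $y$ begins with a step of type 2. Otherwise call it *blocked*. In particular, $y$ is blocked.

*Claim 1. From a free point $z$ there is a staircase to $y$ whose first run has type 2 and ends at a blocked point.*

Consider the paths $\rho$ that start at $z$, consist of segments of type 2, and satisfy
$$\operatorname{length}(\rho)+\ell(\text{end of }\rho,\,y)=\ell(z,y).$$
They are geodesics by Lemma 2. Since faces are convex, each can be written using each face for at most one segment. So they form a compact family. A longest one ends at a blocked point.

*Claim 2. If a step $[p,z]$ of a staircase to $y$ ends at a turn that is not wide, then $p$ is free.*

Cut the corner at $z$ as in Lemma 2. The new path is still shortest. The chord begins in a face $P$ that contains the last part of the step $[p,z]$, and hence the whole step. Take a point $q\in P$ on the chord, just after its beginning. Then $q-p$ is regular, so $\Diamond(p,q)\subset P$ is a tile. Go from $p$ to $q$ along two of its sides, starting with the side of type 2, and continue to $y$ by a staircase. This shows that $p$ is free.

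*Construction.* Start at $x$ and apply the following rules until $y$ is reached.

- At a free point, follow the run given by Claim 1.
- At a blocked point, follow any staircase to $y$ as far as its first free break point, or to $y$ if there is none. All these steps start at blocked points, so they have type 1.

Each move decreases $\ell(\cdot,y)$ by its own length, so the path built is a staircase. By Claim 2, each 12-turn is wide, and hence lies at a 0-cell. There are finitely many 0-cells and none is visited twice, so the process ends.

*The staircase is special.* First merge consecutive steps whenever their union is a step. Suppose that a step lies in a wall and has a nonspecial endpoint $z$. Since $(A,G)$ is special, no other wall passes through $z$. So $z$ is interior to a face, or to a 1-cell containing the step. In either case, the straight continuation of the step is

- the only direction at link distance at least $m$ from the step, and
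- the only other direction at $z$ along a wall.

Every run has a special endpoint, namely $x$, $y$ or a 12-turn. Follow the run from that endpoint. A step with a special endpoint lies in a wall. If its other endpoint is interior to the run, then that point is special too; otherwise Lemma 2 and the first property would allow another merge. So all steps lie in walls, and all break points inside runs are special. By the second property, all turns are special. ∎

## 5. Gluing tiles

**Lemma 4.** *One can glue a tile $T$ to $X$ in either of the following situations. The result is an admissible complex, and $\ell$ is unchanged on $X$.*

(a) *$\gamma$ is a special point of $X$, and $T$ is any tile with special ends, one of them in the orbit of $\gamma$. That end is glued to $\gamma$.*

(b) *$\gamma$ is a special staircase with exactly one turn, and this turn is wide. Two sides of a suitable tile $T$, leading from one end to the other, are glued to $\gamma$.*

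*Proof.* In case (b), start at a point of $A$ in the orbit of the initial point of $\gamma$. Lay off the steps of $\gamma$ in succession, using the direction $e_i$ for type $i$. The stabilizer of a special point is transitive on the directions of each type. So, by induction, each planar step is carried to the corresponding step of $\gamma$ by an element of $G$. The planar path consists of two sides of a tile $T$ with special ends.

In both cases, cut the faces whose interiors meet $\gamma$ along finitely many walls, so that $\gamma$ lies in the 1-skeleton. The new corners lie on two walls, so they are special. Add these corners, and the endpoints and break points of $\gamma$, as 0-cells. Gluing $T$ now gives a complex. It deformation retracts to $X$, so it is simply connected.

The old links change only along $\gamma$, as follows.

- Inside a run, an arc of length $m$ is added between directions at distance at least $m$.
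- At the turn, an arc of length $m-1$ is added between directions at distance at least $m+1$.
- At an endpoint of $\gamma$, and in case (a), an edge with at most one old vertex is added.

So all links have girth at least $2m$.

Finally, $\gamma$ is shortest both in $X$ and in $T$. In a path between two points of $X$, each excursion into $T$ can be replaced by a subpath of $\gamma$ without increasing the length. The same holds with $X$ and $T$ exchanged. So $\ell$ is unchanged on both, and condition 2 holds. ∎

An *extension* of $X$ is the result of finitely many such gluings. Charts remain charts in an extension. Staircases remain staircases, after their steps are subdivided. Special staircases remain special, because the cuts follow walls. The list of changes to links also shows:

$(*)$ *Two vertices of a link at distance at least $m-1$ remain at distance at least $m-1$ in every extension.*

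Fix a vector $v=ae_1+be_2\in\Lambda$ with $a,b>0$.

**Proposition 5.** *For special points $x,y\in X$, some extension of $X$ has a chart $f$ defined on $\Diamond(p-v,q+v)$, where $q-p\in\Delta$, $f(p)=x$ and $f(q)=y$.*

*Proof.* Choose $p,p'\in A$ in the orbits of $x,y$. Glue $T=\Diamond(p-v,p)$ to $x$ at $p$, and glue $T'=\Diamond(p',p'+v)$ to $y$ at $p'$. Let $x',y'$ be the other ends of these tiles. Put $s=x'+be_2\in T$ and $t=y'-ae_1\in T'$.

Every path from $x'$ to $y'$ passes through $x$ and $y$. So there is a shortest one that starts with $[x',s]$ and ends with $[t,y']$. Choose its middle part, from $s$ to $t$, by Lemma 3.

If the middle part has a 12-turn, glue a tile along the two runs that meet there. Replace these runs by the other two sides of the new tile. The total length of each type is unchanged, so we again have a special staircase. It has one 12-turn fewer. The remaining 12-turns are still wide, because their links have not changed.

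Repeating this gives a staircase $\gamma_{21}$ from $x'$ to $y'$ that consists of a run of type 2 and length $\beta$, followed by a run of type 1 and length $\alpha$. The original staircase followed two sides of each of $T$ and $T'$, so $\alpha\ge2a$ and $\beta\ge2b$.

The metric $\ell$ has not changed. So in the new complex we can repeat the argument with the types exchanged, using the points $x'+ae_1$ and $y'-be_2$. This gives a staircase $\gamma_{12}$ from $x'$ to $y'$ that consists of a run of type 1 followed by a run of type 2.

In the final complex, the four runs are geodesics by Lemma 2. They form a quadrilateral with angles $\pi/m$ at $x'$ and $y'$, and angles at least $\pi-\pi/m$ at the two turns. By (F3), it bounds a flat parallelogram. Put
$$q=p+(\alpha-2a)e_1+(\beta-2b)e_2 .$$
We obtain an isometric embedding $f$ of $\Diamond(p-v,q+v)$ that takes its two boundary paths to $\gamma_{21}$ and $\gamma_{12}$.

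The tile $T$ is still a face. Indeed, all later gluings were along parts of shortest paths from $x'$ that begin with a full side $[x',c]$ of $T$. If such a path reached an interior point $z$ of $T$, condition 2 would give $c\in\Diamond(x',z)$, which is false. So $T$ was never cut. The same holds for $T'$.

The map $f$ agrees with the inclusion of $T$ on the two sides at $p-v$, and hence on the triangle they span. By Lemma 1(c), $f$ is a chart and $f(p)=x$. Similarly, near $q+v$ the map $f$ is the translation by $p'-q$ into $T'$. So Lemma 1(c) gives $f(q)=y$. ∎

## 6. The building

Start with $X_0=\Diamond(0,v)$, and obtain $X_{n+1}$ from $X_n$ by applying Proposition 5 to one pair of special points. Each $X_n$ has countably many special points. So a diagonal enumeration ensures that every pair of special points of
$$X=\bigcup_n X_n$$
is eventually treated.

An *apartment* is a map $A\to X$ whose restriction to each polygon is a chart in some $X_n$. Apartments are closed under precomposition with $G$.

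Lemma 1(b) extends to apartments. Any two points of the overlap $K$ lie in the overlap of two charts, so $K$ is $\Diamond$-convex and $f'^{-1}f$ is isometric. The same countability argument shows that $f'^{-1}f$ is the restriction of some $g\in G$. For each polygon $C$, the set $K\cap C$ is the overlap of $f|_C$ and $f'|_{gC}$, so $K$ is closed. This proves **(B1)**, with $\Diamond$-convex overlaps.

The link $\Sigma_zX=\bigcup_n\Sigma_zX_n$ is a bipartite graph of girth at least $2m$. The germ of a sector with tip $z$ is an edge of this graph. Call two edges *opposite* if their distance is at least $m-1$. Equivalently, their midpoints are at distance at least $m$.

### Step 1. Any two special points lie in an apartment

Let $f_1$ be the chart on $\Diamond(p-v,q+v)$ that Proposition 5 gives for the two points. The points $f_1(p-v)$ and $f_1(q+v)$ are special; let $f'$ be the chart it gives for them. By Lemma 1(b), $f_1=f'g$ on the whole domain of $f_1$, for some $g\in G$. The linear part of $g$ takes the vector $q-p+2v\in\operatorname{int}\Delta$ into $\Delta$, so $g$ is a translation.

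Thus $f_2=f'g$ extends $f_1$ to $\Diamond(p-2v,q+2v)$. Continuing in this way extends $f_1$ to an apartment.

Every face of every $X_n$ lies in $X_0$ or in one of the glued tiles. An apartment containing the ends of such a tile contains the tile, by $\Diamond$-convexity. So apartments cover $X$, and every edge of every link is the germ of a sector.

### Step 2. Opposite sectors at a special point

*If sectors $S,S'$ have the same special tip and opposite germs, then $S=h(p+\Delta)$ and $S'=h(p-\Delta)$ for some apartment $h$ and some $p\in A$. Consequently, every apartment that meets both $S$ and $S'$ contains their tip.*

Write $S=f(p+\Delta)$ and $S'=f'(p'-\Delta)$. Define
$$\gamma(t)=f(p+tv)\quad(t\ge0),\qquad \gamma(t)=f'(p'+tv)\quad(t\le0).$$
The four link distances between the endpoints of the two germs are at least $m-1$. By parity, each is at least the corresponding distance, $m-1$ or $m$, between the sides of $\Delta$ and $-\Delta$ in $A$. So the two directions of $\gamma$ at $t=0$ have link distance at least $m$. By (F2), for each $j\in\mathbb N$ the path $\gamma|_{[-j,j]}$ is a geodesic in $X_n$ for all large $n$.

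The points $\gamma(\pm j)$ are special. By Step 1, some apartment $h_j$ contains them, and hence contains $\gamma([-j,j])$. Precompose $h_j$ with an element of $G$ so that it agrees with $f$ on $[p,p+jv]$. Then $h_j(p+tv)=\gamma(t)$ for $|t|\le j$.

An element of $G$ that fixes a regular segment pointwise is the identity. So $h_j$ and $h_{j+1}$ agree on $\Diamond(p-jv,p+jv)$, and these restrictions define an apartment $h$. By the same reasoning, $h(p+u)=f(p+u)$ and $h(p-u)=f'(p'-u)$ for $u\in\Delta$.

The last assertion follows from $\Diamond$-convexity, since $p\in\Diamond(p-u,p+u')$ for $u,u'\in\Delta$.

### Step 3. Proof of (B2)

*Let $\sigma$ be a point $x$, or a germ with tip $x$. If $\sigma$ shares an apartment with every special point, then it shares an apartment with every germ.*

Let the given germ be that of $f(q+\Delta)$. For each $w\in W$, choose a special point $q_w$ in the interior of $q+w\Delta$, and an apartment $B_w$ containing $\sigma$ and $f(q_w)$.

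Let $z$ be a special point so close to $q$ that $q_w\in z+w\Delta$ for all $w$. By hypothesis, $x$ lies in a sector $S$ with tip $f(z)$. The edges of $\Sigma_{f(z)}X$ that are not opposite to the germ of $S$ lie in the ball of radius $m-\frac12$ about its midpoint. By the girth condition, this ball contains no cycle. So some sector $f(z+w\Delta)$ has germ opposite to that of $S$. The apartment $B_w$ meets both sectors, so $f(z)\in B_w$ by Step 2.

Special points are dense, so the finitely many closed sets $f^{-1}(B_w)$ cover a neighborhood of $q$. One of them contains $q+v/j$ for infinitely many $j$. It therefore contains $q$, and also $\Diamond(q,q+v/j)$ for some $j$. The corresponding $B_w$ contains $\sigma$ and the given germ.

Apply this first with $\sigma$ a special point, using Step 1. It shows that every germ shares an apartment with every special point. Then apply it with $\sigma$ an arbitrary germ. This proves **(B2)**.

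In particular, any two points lie in an apartment. Step 2 used that the tip is special only to put $\gamma(j)$ and $\gamma(-j)$ in an apartment. So it now holds for every tip, which proves **(B3)**.

### Step 4. The metric

Let $d_n$ be the CAT(0) metric of $X_n$. By (B2) and Lemma 1(a), $d_n(x,y)$ is eventually equal to the Euclidean distance in any apartment containing $x$ and $y$. So $d=\lim d_n$ is a geodesic metric on $X$ in which apartments are isometrically embedded. On each finite set, $d=d_n$ for large $n$. The CAT(0) inequality involves only four points at a time, so $X$ is CAT(0).

Geodesic segments in $X$ are unique, so each lies in an apartment. By (B2), any two directions at a point lie in a common apartment. This gives the angle rigidity axiom of [BK]. It also shows that our opposite germs are exactly the antipodal ones.

At a nonspecial point, [BK] states (B2) for the larger chambers cut out by the walls through that point. The link branches only in wall directions, so an apartment containing one edge of such a chamber contains all of it. Thus that version holds too.

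### Step 5. Proof of (B4)

Let $L$ be a wall of an apartment $B$. Choose a point $x$ where another wall crosses $L$. It is special, and it divides $L$ into rays $L^+$ and $L^-$.

The point $x$ belongs to infinitely many treated pairs. So a tile is glued to $x$ by one end at some stage when the link already contains the cycle $\Sigma_xB$. The germ $c$ of this tile lies in a new component of the link. By $(*)$, $c$ is opposite in $X$ to every edge of $\Sigma_xB$.

Take a sector $S\subset B$ with side $L^+$. By Step 2, some apartment contains $S$ and $c$. Let $S'$ be the other sector of this apartment with side $L^+$. Its germ is not opposite to $c$, so it does not lie in $\Sigma_xB$.

Take a sector $S''\subset B$ with side $L^-$. The midpoints of the germs of $S'$ and $S''$ are joined, through the direction of $L^+$, by a path of length $m$ without backtracking. By the girth condition, these germs are opposite. So $S'\cup S''$, which contains $L$, lies in an apartment.

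Let $H$ be the half of that apartment that is bounded by $L$ and contains $S'$. If the closed convex set $H\cap B$ were larger than $L$, it would contain a strip along $L$, and hence the germ of $S'$. So $H\cap B=L$. The half-apartment $H$ and the two halves of $B$ give **(B4)**.

This completes the proof of the theorem. ∎

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren 319, Springer, 1999.

[BK] A. Berenstein and M. Kapovich, *Affine buildings for dihedral groups*, Geom. Dedicata 156 (2012), 171–207. Numbering follows arXiv:0809.0300.

[BS] C. Bennett and P. Schwer, with an appendix by K. Struyve, *On axiomatic definitions of non-discrete affine buildings*, arXiv:1003.3050.

[HKW] P. Hitzelberger, L. Kramer and R. Weiss, *Non-discrete Euclidean buildings for the Ree and Suzuki groups*, Amer. J. Math. 132 (2010).

[KL] M. Kapovich and B. Leeb, *Finsler bordifications of symmetric and certain locally symmetric spaces*, arXiv:1505.03593, §5.1.

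[P] A. Parreau, *Immeubles affines: construction par les normes et étude des isométries*, Contemp. Math. 262 (2000), 263–302.

[R] M. Ronan, *A construction of buildings with no rank 3 residues of spherical type*, Lecture Notes in Math. 1181, Springer, 1986, 242–248.

[SV] K. Struyve and H. Van Maldeghem, *Two-dimensional affine $\mathbb R$-buildings defined by generalized polygons with non-discrete valuation*, arXiv:0909.4967.

[T] J. Tits, *Endliche Spiegelungsgruppen, die als Weylgruppen auftreten*, Invent. Math. 43 (1977), 283–295.
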